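\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Zd}{\mathbb Z/d}
\newcommand{\eps}{\varepsilon}

\newtheorem{rk}{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title[Powers of essential classes at odd primes]{Powers of essential classes
at odd primes, with applications to transfers and induced modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We disprove the essential conjecture of M\`ui and Marx at every odd prime $p$,
by constructing a $p$-group of class two with an essential class $e$ of degree
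six such that $e^{p-1}\neq 0$. Thus Minh's bound $e^p=0$ is sharp for all $p$,
and the nilpotency degree of the essential ideal has no absolute bound. We give
applications to transfers and to filtrations by induced modules.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

We determine how long the powers of an essential class in the modular
cohomology of a finite group can stay non-zero. It follows that the essential
conjecture is false for every odd prime. It also follows that the conjecture
cannot be repaired by replacing the square of the essential ideal with another
fixed power.

\begin{defn}
  Let $G$ be a finite group and $K$ a field of characteristic $p$. A class in
  $H^*(G,K)$ is \emph{essential} if it restricts to zero on every proper
  subgroup of $G$. These classes form the \emph{essential ideal} $\Ess(G,K)$.
  The \emph{nilpotency degree} of a class or of an ideal is the least $n$ such
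  that its $n$-th power vanishes.
\end{defn}

Essential classes are the obstruction to studying a cohomology ring by
induction over subgroups. They only occur for $p$-groups. If $G$ is not
elementary abelian, then $\Ess(G,K)$ is nilpotent by a theorem of D.\@ Quillen;
see~\cite{QuillenVenkov}. The \emph{essential conjecture} of H.\@
M\`ui~\cite{Mui} and T.\@ Marx~\cite{Marx} asserts that in fact
$$\Ess(G,K)^2=0\qquad\text{if $G$ is not elementary abelian.}$$
P.\,A.\@ Minh~\cite{Minh} proved that every essential class $e$ of such a group
satisfies $e^p=0$. J.\@ Pakianathan and E.\@ Yal\c c\i n~\cite{PakYal} obtained
upper bounds for the nilpotency degree of the ideal, depending on $G$, from
fixed point free actions.

Testing such conjectures is a main reason for computing cohomology rings by
machine. J.\@ Carlson treated the groups of order $64$~\cite{CarlsonBook}. D.\@
Green introduced standard bases for the construction of minimal
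resolutions~\cite{GreenBook}, and Green and S.\@ King treated the groups of
order $128$~\cite{GreenKing}. King's non-commutative $F_5$
algorithm~\cite{King}, which is the starting point of the present work,
continues this programme.

The computations for order $64$ showed that the essential conjecture fails for
the Sylow $2$-subgroup of $SU_3(4)$, and Green gave a proof by
hand~\cite{GreenEss}. His example is the closest earlier result. To our
knowledge, the conjecture has remained open at each odd prime, and no example
was known, at any prime, of a nilpotent essential ideal with non-zero cube.

Our main result, Theorem~\ref{thm:main}, provides for each odd prime $p$ a
$p$-group $G$ of class two and exponent $p^2$, and a class
$$e\in \Ess(G,\Fp)\cap H^6(G,\Fp)\qquad\text{with}\qquad e^{p-1}\neq0 .$$
Since $p-1\ge2$, the conjecture fails at $p$. Moreover, Minh's bound is
attained, and the nilpotency degree of the essential ideal is unbounded as $p$
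varies. We do not decide whether it is bounded for fixed $p$. The groups are far
too large for machine computation, and the proof uses none.

The idea is as follows. The Frattini quotient of $G$ is the additive group of
$K=\mathbb F_{p^d}$. So $H^1(G,K)$ has a basis $(\xi_i)_{i\in\Zd}$ given by the
powers of the Frobenius map. The kernel of restriction to any maximal subgroup
contains a Bockstein class. This class is a linear combination of certain fixed
classes $\omega_j$, $j\in\Zd$, and \emph{all} its coefficients are non-zero,
because they are Galois conjugates of one another. Hence, if $u$ annihilates
all $\omega_j$ with $j\neq0$, then $\omega_0u$ is essential.

It is easy to force such annihilation by making elements of $G$ fail to
commute. The difficulty is to do this without killing the product of $p-1$
classes of the form $\omega_0u$. We prescribe the commutators by a suitable
circulant graph, and we show that the product survives by studying leading
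terms in the bar complex.

The basis of Frobenius powers, together with arguments on $p$-adic digits, goes
back to Quillen~\cite{QuillenGL}. A basis of this kind also underlies J.\@
Clark's calculation~\cite{Clark}, on which Green's proof rests. Our passage to
leading terms is a multigraded variant of the spectral sequence of J.\,P.\@
May~\cite{May}.

Section~\ref{sec:graph} introduces the graph. In Section~\ref{sec:group}, we
define the group and exhibit $p-1$ essential classes.
Section~\ref{sec:leading} reduces the non-vanishing of their product to a
combinatorial statement. That statement is proved in
Section~\ref{sec:product}, which ends with the main theorem.
Section~\ref{sec:applications} contains the applications.

\section{Labels and windows}
\label{sec:graph}

From now on, $p$ is an odd prime, and we put
$$N=p-1,\qquad m=6N,\qquad J=p^2m,\qquad d=10^{m+1}J+1 .$$
Note that $d$ is odd. Let
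$$L^*=\{10^nJ : 1\le n\le m\},\qquad L=L^*\cup\{0\}.$$
The elements of $L$ are called \emph{labels}. We name the $m$ elements of
$L^*$, in any order,
$$a_{k,r}\quad(1\le k\le N,\ 1\le r\le4),\qquad s_l,\ t_l\quad(1\le l\le N),$$
and we put $A=\{a_{1,1},\dots,a_{N,1}\}$ and $S=\{s_1,\dots,s_N\}$. Integers
are also regarded as residues in $\Zd$. All we need to know about the labels is
that they are far apart, in the following sense.

\begin{lem}\label{lem:separation}
  Let $(n_\lambda)_{\lambda\in L}$ be integers with $\sum n_\lambda=0$ and
  $\sum|n_\lambda|\le6$. If $\sum n_\lambda\lambda\equiv i\pmod d$ for an
  integer $i$ with $|i|\le 2J$, then all $n_\lambda$ vanish and $i=0$.
\end{lem}
\begin{proof}
  Suppose that not all $n_\lambda$ vanish, and let $\lambda_0$ be the largest
  label with $n_{\lambda_0}\neq0$. Since $\sum n_\lambda=0$, we have
  $\lambda_0\neq0$. The integer $n=\sum n_\lambda\lambda$ satisfies
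  $|n|\ge\lambda_0-5\lambda_0/10>0$ and is divisible by $10J$. Hence
  $10J\le|n|\le6\cdot10^mJ$. This gives $0<|n-i|<d$, a contradiction. So all
  $n_\lambda$ vanish, and then $i=0$.
\end{proof}

\begin{defn}\mbox{}
  \begin{enumerate}
  \item Let $E\subset\Zd$ be the set of all residues $\lambda-\mu+i$ with
    $\lambda,\mu\in L$ and $|i|\le J$, where we require $i=0$ if one of
    $\lambda,\mu$ lies in $A$ and the other in $S$. Let $D$ be the complement
    of $E$ in $\Zd$.
  \item Two residues are \emph{adjacent} if their difference lies in $E$.
  \item The \emph{window} of a label $\lambda$ is
    $W_\lambda=\{\lambda-i:0\le i\le J\}\subset\Zd$. We say that $\lambda-i$
    has \emph{depth} $i$.
  \end{enumerate}
\end{defn}

We have $E=-E$ and $0\in E$. The windows are pairwise disjoint, by
Lemma~\ref{lem:separation}.

\begin{lem}\label{lem:adjacent}\mbox{}
  \begin{enumerate}
  \item If $a\in A$, $s\in S$ and $0<|i|\le J$, then $s+i$ is not adjacent to
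    $a$.
  \item Elements of $W_\lambda$ and $W_\mu$ fail to be adjacent if and only if
    they have different depths and one of $\lambda,\mu$ lies in $A$, the other
    in $S$. In particular, any two labels are adjacent.
  \end{enumerate}
\end{lem}
\begin{proof}
  Suppose that $s-a+i\equiv\lambda-\mu+i'$ with $\lambda,\mu\in L$ and
  $|i'|\le J$. Lemma~\ref{lem:separation} gives $\lambda=s$, $\mu=a$ and
  $i'=i\neq0$. This combination is excluded in the definition of $E$, which
  proves (1). Part (2) follows from (1) and the definition of $E$.
\end{proof}

\begin{lem}\label{lem:noclique}
  Let $1\le k,l\le N$ and $0\neq j\in\Zd$. Then two of the residues
  $$a_{k,1},\ a_{k,2},\ a_{k,3},\ a_{k,4},\ j+s_l,\ j+t_l$$
  are not adjacent.
\end{lem}
\begin{proof}
  We first show: If a residue $y$ is adjacent to $a_{k,1}$, $a_{k,2}$ and
  $a_{k,3}$, then $y=\mu+i$ for a label $\mu$ and some $|i|\le J$. Indeed,
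  write $y=a_{k,r}+\lambda_r-\mu_r+i_r$ with $|i_r|\le J$, for $r=1,2,3$. By
  Lemma~\ref{lem:separation}, the element
  $$f=[a_{k,r}]+[\lambda_r]-[\mu_r]$$
  of the free abelian group on $L$ does not depend on $r$. If $f$ is not a
  basis element, then there is no cancellation in any of the three
  expressions. In that case $a_{k,1}$, $a_{k,2}$ and $a_{k,3}$ all have positive
  coefficients in $f$, although $f$ has at most two positive coefficients. So
  $f=[\mu]$ for some label $\mu$, as required.

  Now assume that the six residues are pairwise adjacent. Then $j+s_l=\mu+i$
  and $j+t_l=\mu'+i'$ with labels $\mu,\mu'$ and $|i|,|i'|\le J$. Subtracting
  and applying Lemma~\ref{lem:separation}, we find $\mu=s_l$. Hence $j=i$ with
  $0<|i|\le J$. By Lemma~\ref{lem:adjacent}(1), $j+s_l$ is not adjacent to
  $a_{k,1}$, a contradiction.
\end{proof}

\section{A group of class two and its essential classes}
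\label{sec:group}

\subsection{The group}

Let $K=\mathbb F_{p^d}$. Choose $D^+\subset D$ containing exactly one of
$\delta$ and $-\delta$ for each $\delta\in D$. These two residues are distinct,
since $d$ is odd and $0\notin D$. Let
$$\gamma(X,Y)=\frac{X^p+Y^p-(X+Y)^p}{p}\in\mathbb Z[X,Y]$$
be the polynomial that describes the addition of Witt vectors of length two. It
is a $2$-cocycle of the additive group and is homogeneous of degree $p$.
Multiplying by $p$ and expanding, one checks the identities
\begin{equation}\label{eq:additive}
  \begin{split}
    \gamma(X+Y,X'+Y')&-\gamma(X,X')-\gamma(Y,Y')\\
    &=\gamma(X+X',Y+Y')-\gamma(X,Y)-\gamma(X',Y')
  \end{split}
\end{equation}
and
\begin{equation}\label{eq:power}
  \sum_{i=1}^{p-1}\gamma(iX,X)=(1-p^{p-1})X^p .
\end{equation}

\begin{defn}
  Let $G$ be the set of all triples $g=(v,w,(z_\delta)_{\delta\in D^+})$ with
  $v,w,z_\delta\in K$. The product of $g$ and $g'=(v',w',(z'_\delta))$ is
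  $$
  \Bigl(v+v',\ \ w+w'+\gamma(v,v')+\sum_{l=1}^N v^{p^{s_l}}{v'}^{p^{t_l}},\ \
  \bigl(z_\delta+z'_\delta+v\,{v'}^{p^\delta}\bigr)_{\delta\in D^+}\Bigr).
  $$
  For $i\in\Zd$, let $v_i,w_i,z_{\delta,i}\colon G\to K$ be the functions that
  send $g$ to $v^{p^i}$, $w^{p^i}$ and $z_\delta^{p^i}$, respectively.
\end{defn}

Biadditive maps are $2$-cocycles. Thus $G$ is a group, namely a central
extension of the additive group of $K$ by the elementary abelian group
$Z=\{g\in G:v=0\}$. Each $v_i$ is a homomorphism.

\begin{lem}\label{lem:maximal}
  The $p$-group $G$ has class two and exponent $p^2$, and $Z$ is its Frattini
  subgroup. The maximal subgroups of $G$ are the kernels of the homomorphisms
  $$x_c=\sum_{i\in\Zd}c^{p^i}v_i\colon G\to\Fp,\qquad c\in K\setminus\{0\}.$$
\end{lem}
\begin{proof}
  We have $\Phi(G)\le Z$. Since $p$ is odd, the biadditive terms do not
  contribute to $p$-th powers, and~\eqref{eq:power} gives $g^p=(0,v^p,0)$. So
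  $G$ has exponent $p^2$, and $\Phi(G)$ contains all elements $(0,w,0)$.

  Consequently, a homomorphism $Z\to\Fp$ that vanishes on $\Phi(G)$ has the form
  $\Tr_{K/\Fp}\bigl(\sum_\delta c_\delta z_\delta\bigr)$ with $c_\delta\in K$.
  Evaluating it on the commutator of $g$ and $g'$ yields
  $$
  \sum_{\delta\in D^+}\sum_{i\in\Zd}c_\delta^{p^i}
  \bigl(v^{p^i}{v'}^{p^{i+\delta}}-v^{p^{i+\delta}}{v'}^{p^i}\bigr)=0
  \qquad\text{for all }v,v'\in K.
  $$
  The ordered pairs $(i,i+\delta)$ and $(i+\delta,i)$ occurring here are
  pairwise distinct, and the functions $v^{p^i}{v'}^{p^j}$ on $K\times K$ are
  linearly independent. Hence all $c_\delta$ vanish, and $\Phi(G)=Z$. The same
  calculation shows that $G$ is not abelian, as $D\neq\emptyset$.

  Finally, the non-zero homomorphisms $G/Z\to\Fp$ are the maps
  $g\mapsto\Tr_{K/\Fp}(cv)=x_c(g)$ with $c\neq0$.
\end{proof}

\subsection{The essential classes}

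Let $\mathcal O$ be the algebra of all functions $G\to K$. Let
$\Delta\colon\mathcal O\to\mathcal O\otimes\mathcal O$ be the algebra
homomorphism with $(\Delta f)(g,g')=f(gg')$. Explicitly,
\begin{equation}\label{eq:coproduct}
  \begin{split}
    \Delta v_i&=v_i\otimes1+1\otimes v_i,\\
    \Delta w_i&=w_i\otimes1+1\otimes w_i+\gamma(v_i\otimes1,1\otimes v_i)
       +\sum_{l=1}^Nv_{i+s_l}\otimes v_{i+t_l},\\
    \Delta z_{\delta,i}&=z_{\delta,i}\otimes1+1\otimes z_{\delta,i}
       +v_i\otimes v_{i+\delta}.
  \end{split}
\end{equation}
We compute $H^*(G,K)$ from the bar complex $B^n=\mathcal O^{\otimes n}$. The
cup product is given by the tensor product, and the differential of
$X=f_1\otimes\dots\otimes f_n$ is
\begin{equation}\label{eq:differential}
  \partial X=1\otimes X+\sum_{i=1}^n(-1)^if_1\otimes\dots\otimes\Delta f_i
  \otimes\dots\otimes f_n+(-1)^{n+1}X\otimes1 .
\end{equation}

\begin{defn}
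  Let $\xi_i\in H^1(G,K)$ be the class of $v_i$. For $j\in\Zd$ and
  $1\le k\le N$, put
  $$
  \omega_j=\sum_{l=1}^N\xi_{j+s_l}\xi_{j+t_l},\qquad
  u_k=\xi_{a_{k,1}}\xi_{a_{k,2}}\xi_{a_{k,3}}\xi_{a_{k,4}},\qquad
  e_k=\omega_0u_k\in H^6(G,K).
  $$
\end{defn}

\begin{lem}\label{lem:relations}\mbox{}
  \begin{enumerate}
  \item If $i$ and $j$ are not adjacent, then $\xi_i\xi_j=0$.
  \item For $c\in K\setminus\{0\}$, the class
    $\sum_{j\in\Zd}c^{p^{j+1}}\omega_j$ restricts to zero on $\ker(x_c)$.
  \end{enumerate}
\end{lem}
\begin{proof}\mbox{}
  \begin{enumerate}
  \item By graded commutativity, we may assume that $j=i+\delta$ with
    $\delta\in D^+$. Then $v_i\otimes v_j=-\partial z_{\delta,i}$,
    by~\eqref{eq:coproduct}.
  \item For a homomorphism $f\colon G\to K$, let $\Gamma(f)\in H^2(G,K)$ be the
    class of the cocycle $(g,g')\mapsto\gamma(f(g),f(g'))$. Clearly $\Gamma(f)$
    restricts to zero on $\ker(f)$, and $\Gamma(cf)=c^p\Gamma(f)$ for $c\in K$.
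    By~\eqref{eq:additive}, the class $\Gamma(f+f')-\Gamma(f)-\Gamma(f')$ is
    represented by the coboundary of $g\mapsto-\gamma(f(g),f'(g))$. So $\Gamma$
    is additive. The formula for $\Delta w_j$ shows that
    $\Gamma(v_j)=-\omega_j$. Therefore
    $\Gamma(x_c)=-\sum_jc^{p^{j+1}}\omega_j$.\qedhere
  \end{enumerate}
\end{proof}

\begin{lem}\label{lem:essential}
  The classes $e_1,\dots,e_N$ are essential, and
  $$e_1\cdots e_N=\pm N!\prod_{\lambda\in L^*}\xi_\lambda .$$
\end{lem}
\begin{proof}
  By Lemmas~\ref{lem:noclique} and~\ref{lem:relations}(1), we have
  $\omega_ju_k=0$ for all $j\neq0$. Hence
  $$\Bigl(\sum_{j\in\Zd}c^{p^{j+1}}\omega_j\Bigr)u_k=c^pe_k$$
  for all $c\in K\setminus\{0\}$. By Lemma~\ref{lem:relations}(2), $e_k$
  restricts to zero on $\ker(x_c)$. So $e_k$ is essential, by
  Lemma~\ref{lem:maximal}.

  The $N$ summands of $\omega_0$ commute with each other and have square zero.
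  Thus $\omega_0^N=N!\prod_l\xi_{s_l}\xi_{t_l}$, and the formula follows.
\end{proof}

Since $N!\neq0$ in $K$, it remains to prove that
$\prod_{\lambda\in L^*}\xi_\lambda\neq0$ in $H^m(G,K)$.

\section{Leading terms in the bar complex}
\label{sec:leading}

\subsection{Multidegrees and moves}

The functions $v^n$ with $0\le n<p^d$ form a basis of the space of functions on
$K$. Writing $n$ in base $p$, we see that $\mathcal O$ has a basis consisting
of the power products of the $v_i$, $w_i$ and $z_{\delta,i}$ in which all
exponents are less than $p$. A tensor product of $n$ such basis elements is
called a \emph{monomial} of $B^n$.

\begin{defn}
  A \emph{multidegree} is a sum $\alpha=\sum_{i\in\Zd}\alpha_i\eps_i$ with
  non-negative integer coefficients $\alpha_i$, where the $\eps_i$ are formal
  symbols. Its \emph{size} is $|\alpha|=\sum\alpha_i$. We give $v_i$, $w_i$ and
  $z_{\delta,i}$ the multidegrees $\eps_i$, $p\eps_i$ and
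  $\eps_i+\eps_{i+\delta}$, respectively. The multidegree of a monomial is the
  sum of the multidegrees of all its factors.
\end{defn}

\begin{defn}
  A \emph{move} changes a multidegree $\alpha$ with $\alpha_i\ge p$ in one of
  the following ways.
  \begin{enumerate}
  \item[(M1)] Replace $p\eps_i$ by $\eps_{i+1}$.
  \item[(M2)] Replace $p\eps_i$ by $\eps_{i+s_l}+\eps_{i+t_l}$, for some $l$.
  \end{enumerate}
  We write $\alpha\succ\alpha'$ if $\alpha'$ is obtained from $\alpha$ by a
  non-empty sequence of moves.
\end{defn}

As $p\ge3$, each move strictly decreases the size.

Let $\bar{\mathcal O}$ be the polynomial ring over $K$ in independent variables
$v_i$, $w_i$, $z_{\delta,i}$, modulo the $p$-th powers of the variables. Define
$\bar\Delta$ by the formulas~\eqref{eq:coproduct}, but omit the sum over $l$.
The resulting formulas describe a unipotent algebraic group, and
$\bar{\mathcal O}$ is the coordinate ring of its first Frobenius kernel, which
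we denote by $\bar G$.

The cohomology of $\bar G$ is computed by the complex
$\bar B^n=\bar{\mathcal O}^{\otimes n}$, whose differential $\bar\partial$ is
given by~\eqref{eq:differential} with $\bar\Delta$ in place of $\Delta$. Since
$\bar\Delta$ preserves multidegrees, $\bar B$ is the direct sum of its
homogeneous components $\bar B_\alpha$. We identify $B^n$ and $\bar B^n$ as
vector spaces, by means of their monomial bases.

\begin{lem}\label{lem:leading}
  If $X$ is a monomial of multidegree $\alpha$, then
  $\partial X-\bar\partial X$ is a linear combination of monomials of
  multidegrees $\alpha'\prec\alpha$.
\end{lem}
\begin{proof}
  It suffices to compare $\Delta f$ with $\bar\Delta f$ for a monomial $f$ of
  $\mathcal O$. Expand $\Delta f$ formally, using~\eqref{eq:coproduct}. Each
  choice of a summand $v_{i+s_l}\otimes v_{i+t_l}$ of $\Delta w_i$ changes the
  multidegree by a move (M2). All other choices preserve it.

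  In the resulting terms, the exponents of the $w_i$ and $z_{\delta,i}$ are
  still less than $p$. To express a term as a monomial, we repeatedly apply the
  relation $v_i^p=v_{i+1}$ within each tensor factor. Each application is a move
  (M1). The terms in which no move occurs add up to $\bar\Delta f$.
\end{proof}

Let $\kappa=\sum_{\lambda\in L^*}\eps_\lambda$. It has size $m$.

\begin{lem}\label{lem:criterion}
  If $H^{m-1}(\bar B_\alpha)=0$ for all $\alpha\succ\kappa$, then
  $\prod_{\lambda\in L^*}\xi_\lambda\neq0$ in $H^m(G,K)$.
\end{lem}
\begin{proof}
  The product is represented by the monomial
  $X_0=\bigotimes_{\lambda\in L^*}v_\lambda$ of multidegree $\kappa$. A monomial
  of multidegree $\kappa$ involves no $w_i$, since all coefficients of $\kappa$
  are at most one. It involves no $z_{\delta,i}$, since the labels are pairwise
  adjacent. So $\bar B_\kappa$ is also a homogeneous component of the complex
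  for the quotient $\operatorname{Spec}K[v_i:i\in\Zd]/(v_i^p)$ of $\bar G$.
  By the K\"unneth formula, the class of $X_0$ in $H^m(\bar B_\kappa)$ is
  non-zero.

  By Lemma~\ref{lem:leading}, the monomials whose multidegree $\alpha$ does
  \emph{not} satisfy $\alpha\succeq\kappa$ span a subcomplex of $B$. Let $Q$ be
  the quotient complex. It has a basis consisting of the monomials of
  multidegrees $\alpha\succeq\kappa$. Let $Q_n$ be spanned by those with
  $|\alpha|\le n$. Again by Lemma~\ref{lem:leading}, the $Q_n$ are subcomplexes,
  and there are isomorphisms of complexes
  $$
  Q_m\cong\bar B_\kappa,\qquad
  Q_n/Q_{n-1}\cong\bigoplus_{\alpha\succ\kappa,\ |\alpha|=n}\bar B_\alpha
  \quad\text{for }n>m .
  $$
  By the hypothesis and the long exact sequences, each map
  $H^m(Q_{n-1})\to H^m(Q_n)$ with $n>m$ is injective. Since $Q$ is the union of
  the $Q_n$, the image of $X_0$ in $Q$ is not a coboundary. Hence $X_0$ is not
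  a coboundary in $B$.
\end{proof}

\subsection{A bound on the cohomology of the leading terms}

\begin{defn}
  A \emph{word} is a formal product of the following symbols, repetitions being
  allowed. Here $i$ runs over $\Zd$, and $\{i,j\}$ runs over the pairs of
  residues that are not adjacent.
  $$
  \begin{array}{l|cccc}
    \text{symbol}&\bar\xi_i&\eta_i&\zeta_{ij}&\theta_{ij}\\ \hline
    \text{degree}&1&2&1&2\\
    \text{multidegree}&\eps_i&p^2\eps_i&\eps_i+\eps_j&p\eps_i+p\eps_j
  \end{array}
  $$
  The degree and the multidegree of a word are obtained by summing over its
  factors.
\end{defn}

\begin{lem}\label{lem:words}
  If $H^n(\bar B_\alpha)\neq0$, then there is a word of degree $n$ and
  multidegree $\alpha$.
\end{lem}
\begin{proof}
  The equations $v_i=w_i=0$, for $i\in\Zd$, define a central subgroup scheme
  $\bar Z$ of $\bar G$. It is the product of the group schemes
  $\operatorname{Spec}K[z_{\delta,i}]/(z_{\delta,i}^p)$, one for each pair of
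  non-adjacent residues. The quotient $\bar G/\bar Z$ is the product of the
  group schemes $U_i=\operatorname{Spec}K[v_i,w_i]/(v_i^p,w_i^p)$. The
  multigrading corresponds to an action of a torus on $\bar G$ that preserves
  $\bar Z$. So the Lyndon--Hochschild--Serre spectral
  sequence~\cite[I.6.6]{Jantzen}
  $$E_2=H^*(\bar G/\bar Z,K)\otimes H^*(\bar Z,K)\Longrightarrow H^*(\bar G,K)$$
  is multigraded. It suffices to prove the claim for $E_2$.

  The algebra dual to the coordinate ring of a factor of $\bar Z$ is
  $K[y]/(y^p)$, with $y$ dual to $z_{\delta,i}$. The algebra dual to the
  coordinate ring of $U_i$ is the restricted enveloping algebra of the Lie
  algebra of $U_i$. That Lie algebra has a basis $y,y'$ dual to $v_i,w_i$. The
  coefficient of $v_i^{\otimes p}$ in the iterated coproduct of $w_i$ is
  $-(p-1)!\neq0$. Taking multidegrees into account, it follows that $y^p$ is a
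  non-zero multiple of $y'$ and that ${y'}^p=0$. Thus the dual algebra is
  $K[y]/(y^{p^2})$.

  For $h\ge3$, the cohomology of $K[y]/(y^h)$ is the tensor product of an
  exterior algebra on a class of degree one and a polynomial algebra on a class
  of degree two. The first class is dual to $y$, and the multidegree of the
  second is $h$ times that of the first. By the K\"unneth formula, $E_2$ is
  therefore generated by classes with the degrees and multidegrees in the table.
\end{proof}

\section{Non-vanishing of the product}
\label{sec:product}

To verify the hypothesis of Lemma~\ref{lem:criterion}, we attach to each window
a quantity that is preserved by the moves (M1).

\begin{defn}
  The \emph{mass} of a multidegree $\alpha$ at a label $\lambda$ is
  $$M_\lambda(\alpha)=\sum_{i=0}^Jp^{-i}\alpha_{\lambda-i}.$$
\end{defn}

\begin{lem}\label{lem:mass}
  Let $\alpha\succeq\kappa$ and $|\alpha|\le J$. Then $\alpha$ is supported in
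  the union of the windows, and there are $\sigma_1,\dots,\sigma_N\in[0,1]$
  such that
  $$
  M_{a_{k,r}}(\alpha)=1,\qquad M_{s_l}(\alpha)=M_{t_l}(\alpha)=\sigma_l,\qquad
  M_0(\alpha)=p\sum_{l=1}^N(1-\sigma_l)
  $$
  for all $k$, $r$ and $l$.
\end{lem}
\begin{proof}
  Since each move decreases the size, fewer than $J$ moves lead from $\alpha$ to
  $\kappa$. We undo them one at a time, starting from $\kappa$. We show by
  induction that after $h$ steps the multidegree is supported on elements of
  windows of depth at most $h$, and that its masses are as stated. For $h=0$,
  this holds with all $\sigma_l=1$.

  Undoing a move (M1) replaces some $\eps_{\lambda-i}$ by $p\eps_{\lambda-i-1}$.
  This increases a depth by one and changes no mass.

  Undoing a move (M2) replaces $\eps_{j+s_l}+\eps_{j+t_l}$ by $p\eps_j$. By
  induction, $j+s_l=\lambda-i$ and $j+t_l=\mu-i'$ for labels $\lambda,\mu$ and
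  depths $i,i'$. Lemma~\ref{lem:separation} gives $\lambda=s_l$, $\mu=t_l$ and
  $i=i'$. Thus $j=-i$ is the element of $W_0$ of depth $i$. The masses at $s_l$
  and $t_l$ both decrease by $p^{-i}$, and the mass at $0$ increases by
  $p\cdot p^{-i}$. So the formulas remain valid, with $\sigma_l-p^{-i}$ in place
  of $\sigma_l$. This number is non-negative, because it is a mass.
\end{proof}

\begin{lem}\label{lem:key}
  There is no word of degree $m-1$ whose multidegree $\alpha$ satisfies
  $\alpha\succeq\kappa$.
\end{lem}
\begin{proof}
  Assume that $X$ is such a word. The size of the multidegree of each symbol is
  at most $p^2$ times its degree. Hence $|\alpha|\le p^2m=J$, and
  Lemma~\ref{lem:mass} applies. In particular, all indices of factors of $X$ lie
  in windows. By Lemma~\ref{lem:adjacent}(2), each factor $\zeta_{ij}$ or
  $\theta_{ij}$ has one index in the window of an element of $A$ and the other
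  in the window of an element of $S$, and the two depths are different.

  Let $P=\{l:\sigma_l>0\}$. We divide the factors of $X$ into three disjoint
  families and bound the total degree of each family from below.

  \emph{Factors with index in $W_0$.} A factor $\bar\xi_{-i}$ contributes
  $p^{-i}\le1$ to $M_0(\alpha)$, and a factor $\eta_{-i}$ contributes $p^{2-i}$.
  Since $M_0(\alpha)\le pN<p^2$, the symbol $\eta_0$ does not occur. So each
  factor contributes at most $p/2$ times its degree. The total degree of this
  family is therefore at least
  $$\frac2pM_0(\alpha)=2(N-|P|)+2\sum_{l\in P}(1-\sigma_l).$$

  \emph{Factors with index in the window of some $t_l$, or of some $a_{k,r}$
  with $r\ge2$.} Exactly $3N+|P|$ of these labels have positive mass, and each
  factor in this family has only one index. So the total degree is at least
  $3N+|P|$.

  \emph{Factors with indices in windows of elements of $A\cup S$.} Form a
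  bipartite multigraph on the vertex set $A\cup\{s_l:l\in P\}$, with one edge
  for each factor $\zeta_{ij}$ or $\theta_{ij}$ of $X$. Assign each factor
  $\bar\xi_i$ or $\eta_i$ of this family to the vertex whose window contains
  $i$. Every vertex has positive mass, so it meets an edge or has a factor
  assigned to it.

  A connected component with $n$ vertices has at least $n-1$ edges. Its factors
  thus have total degree at least $n$, unless the component is a tree with
  $n\ge2$ whose edges are all of type $\zeta$ and which carries no other factor.
  In that case the total degree is $n-1$, and we call the component
  \emph{exceptional}. If there are $T$ exceptional components, then the third
  family has total degree at least $N+|P|-T$.

  Adding the three bounds and using $m=6N$, we obtain
  \begin{equation}\label{eq:count}
    m-1=\deg(X)\ge m-T+2\sum_{l\in P}(1-\sigma_l).
  \end{equation}
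  In particular, $T\ge1$.

  Consider a vertex $a\in A$ of an exceptional component. As a tree has no
  multiple edges, $a$ meets at most $|S|=p-1$ edges. Each of them contributes
  $p^{-i}$ to $M_a(\alpha)=1$, where $i$ is the depth of its index in $W_a$. If
  all these depths were positive, the sum would be at most $(p-1)/p$. Hence one
  of the edges has depth zero at $a$, and then it is the only edge at $a$.

  It follows that each exceptional component is a star, with a centre $s_l$ and
  some number $n_l$ of leaves in $A$. Its edges have depth zero at the leaves,
  so they have positive depth at the centre. Therefore $\sigma_l\le n_l/p$. The
  numbers $n_l$ of the $T$ stars add up to at most $|A|=p-1$, and so
  $$
  2\sum_{l\in P}(1-\sigma_l)\ge2T-\frac{2(p-1)}p>2T-2 .
  $$
  Now~\eqref{eq:count} gives $m-1>m+T-2$, which contradicts $T\ge1$.
\end{proof}

We can now prove the main result.

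\begin{thm}\label{thm:main}
  For every odd prime $p$, there are a finite $p$-group $G$ of class two and
  exponent $p^2$ and an essential class $e\in H^6(G,\Fp)$ such that
  $e^{p-1}\neq0$.
\end{thm}
\begin{proof}
  Let $G$ be the group of Section~\ref{sec:group}. By Lemmas~\ref{lem:words}
  and~\ref{lem:key}, we have $H^{m-1}(\bar B_\alpha)=0$ for all
  $\alpha\succ\kappa$. By Lemmas~\ref{lem:criterion} and~\ref{lem:essential},
  $e_1,\dots,e_N$ are essential classes in $H^6(G,K)$ with non-zero product.

  Restriction commutes with extension of scalars, so
  $\Ess(G,K)=K\otimes\Ess(G,\Fp)$. By multilinearity of the product, there are
  essential classes $f_1,\dots,f_N\in H^6(G,\Fp)$ with $f_1\cdots f_N\neq0$.
  They commute with each other, and hence
  $$
  N!\,f_1\cdots f_N=\sum_{I\subset\{1,\dots,N\}}(-1)^{N-|I|}
  \Bigl(\sum_{i\in I}f_i\Bigr)^N .
  $$
  Since $N=p-1$, the left hand side is non-zero. Thus $e=\sum_{i\in I}f_i$
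  satisfies $e^{p-1}\neq0$ for some $I$.
\end{proof}

\begin{cor}\label{cor:conjecture}
  The essential conjecture is false over every field of positive
  characteristic. Moreover, there is no integer $n$ such that
  $\Ess(G,\Fp)^n=0$ for all primes $p$ and all $p$-groups $G$ that are not
  elementary abelian.
\end{cor}
\begin{proof}
  Theorem~\ref{thm:main} gives $\Ess(G,\Fp)^{p-1}\neq0$ for odd $p$, and
  Green's example~\cite{GreenEss} covers $p=2$. Non-vanishing is preserved by
  extension of scalars.
\end{proof}

\begin{cor}\label{cor:sharp}
  For every prime $p$, the largest nilpotency degree of an essential mod-$p$
  class of a $p$-group that is not elementary abelian is exactly $p$.
\end{cor}
\begin{proof}
  Minh~\cite{Minh} showed that $e^p=0$ for every such class $e$. For odd $p$,
  the bound is attained by Theorem~\ref{thm:main}. For $p=2$, it is attained by
  the non-zero class of degree one of the cyclic group of order four.
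\end{proof}

\begin{rk}
  For our group $G$, the nilpotency degree of the ideal $\Ess(G,\Fp)$ lies
  between $p$ and $2p$. Indeed, by the argument of Quillen and
  Venkov~\cite{QuillenVenkov}, the product of two classes that restrict to zero
  on $\ker(x_c)$ is a multiple of the Bockstein of $x_c$. Up to sign, this
  Bockstein is $\Gamma(x_c)$. It is a sum of products of two classes of degree
  one, so its $p$-th power vanishes. Other groups would thus be needed to show
  that the nilpotency degree of the ideal is unbounded for a fixed prime.
\end{rk}

\section{Transfers, induced modules and group actions}
\label{sec:applications}

In this section, $G$ and $e$ are as in Theorem~\ref{thm:main}, and all
cohomology has coefficients in $\Fp$.

Green observed that his $2$-group has essential classes that are not sums of
transfers from proper subgroups~\cite{GreenEss}. The same now holds at all odd
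primes.

\begin{cor}
  None of the essential classes $e,e^2,\dots,e^{p-2}$ is a sum of transfers
  from proper subgroups of $G$.
\end{cor}
\begin{proof}
  If $H<G$ is a proper subgroup and $f\in H^*(H)$, then
  $e\cdot\tr_H^G(f)=\tr_H^G(\res^G_H(e)\cdot f)=0$. On the other hand,
  $e\cdot e^j\neq0$ for $j\le p-2$.
\end{proof}

By a theorem of Carlson~\cite{CarlsonInduction}, the trivial module of any
finite group is a direct summand of a module with a finite filtration whose
factors are induced from elementary abelian subgroups. For our group, such a
filtration has to be long even if we allow all proper subgroups.

\begin{cor}
  Let $M$ be an $\Fp G$-module with a filtration
  $0=M_0\subset M_1\subset\dots\subset M_n=M$ in which each factor
  $M_i/M_{i-1}$ is a direct sum of modules induced from proper subgroups. If
  the trivial module is a direct summand of $M$, then $n\ge p$.
\end{cor}
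\begin{proof}
  The ring $H^*(G)$ acts on
  $\Ext^*_{\Fp G}(\Ind_H^GU,\Fp)\cong\Ext^*_{\Fp H}(U,\Fp)$ through restriction
  to $H$. So $e$ annihilates $\Ext^*_{\Fp G}(M_i/M_{i-1},\Fp)$ for each $i$. By
  the long exact sequences, $e^n$ annihilates $\Ext^*_{\Fp G}(M,\Fp)$, which has
  $H^*(G)$ as a direct summand. Hence $e^n=0$, and so $n\ge p$.
\end{proof}

Pakianathan and Yal\c c\i n~\cite{PakYal} proposed to approach the essential
conjecture through fixed point free actions on connected graphs. Their
observation that such actions bound the powers of essential classes gives the
following, which applies to graphs for every odd $p$.

\begin{cor}
  Let $X$ be a $G$-CW-complex of dimension at most $p-2$ without $G$-fixed
  points. Then the map $H^{6(p-1)}(G)\to H_G^{6(p-1)}(X)$ to Borel equivariant
  cohomology is not injective.
\end{cor}
\begin{proof}
  Let $X^i$ be the $i$-skeleton of $X$. As an $H^*(G)$-module,
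  $H_G^*(X^i,X^{i-1})$ is a product of shifted cohomology rings of cell
  stabilisers. These are proper subgroups, so $e$ annihilates
  $H_G^*(X^i,X^{i-1})$. Since only $i=0,\dots,p-2$ contribute, the non-zero
  class $e^{p-1}$ annihilates $H_G^*(X)$. In particular, it maps to zero.
\end{proof}

\begin{thebibliography}{CTVZ03}

\bibitem[Car00]{CarlsonInduction}
J.\,F. Carlson, \emph{Cohomology and induction from elementary abelian
$p$-subgroups}, Q. J. Math. \textbf{51} (2000), 169--181.

\bibitem[CTVZ03]{CarlsonBook}
J.\,F. Carlson, L. Townsley, L. Valeri-Elizondo and M. Zhang, \emph{Cohomology
rings of finite groups}, Algebras and Applications 3, Kluwer, 2003.

\bibitem[Cla94]{Clark}
J. Clark, \emph{Mod $2$ cohomology algebra of the group $U_3(4)$}, Comm.
Algebra \textbf{22} (1994), 1419--1434.

\bibitem[Gre03]{GreenBook}
D.\,J. Green, \emph{Gr\"obner bases and the computation of group cohomology},
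Lecture Notes in Mathematics 1828, Springer, 2003.

\bibitem[Gre04]{GreenEss}
D.\,J. Green, \emph{The essential ideal in group cohomology does not square to
zero}, J. Pure Appl. Algebra \textbf{193} (2004), 129--139.

\bibitem[GK11]{GreenKing}
D.\,J. Green and S.\,A. King, \emph{The computation of the cohomology rings of
all groups of order $128$}, J. Algebra \textbf{325} (2011), 352--363.

\bibitem[Jan03]{Jantzen}
J.\,C. Jantzen, \emph{Representations of algebraic groups}, second edition,
Mathematical Surveys and Monographs 107, Amer. Math. Soc., 2003.

\bibitem[Kin12]{King}
S.\,A. King, \emph{A non-commutative $F_5$ algorithm with an application to the
computation of Loewy layers}, arXiv:1210.6614, 2012.

\bibitem[Mar90]{Marx}
T. Marx, \emph{The restriction map in cohomology of finite $2$-groups}, J. Pure
Appl. Algebra \textbf{67} (1990), 33--37.

\bibitem[May66]{May}
J.\,P. May, \emph{The cohomology of restricted Lie algebras and of Hopf
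algebras}, J. Algebra \textbf{3} (1966), 123--146.

\bibitem[Min00]{Minh}
P.\,A. Minh, \emph{Essential mod-$p$ cohomology classes of $p$-groups: an upper
bound for nilpotency degrees}, Bull. London Math. Soc. \textbf{32} (2000),
285--291.

\bibitem[Mui82]{Mui}
H. M\`ui, \emph{The mod $p$ cohomology algebra of the extra-special group
$E(p^3)$}, unpublished essay, 1982.

\bibitem[PY03]{PakYal}
J. Pakianathan and E. Yal\c c\i n, \emph{On nilpotent ideals in the cohomology
ring of a finite group}, Topology \textbf{42} (2003), 1155--1183.

\bibitem[Qui72]{QuillenGL}
D. Quillen, \emph{On the cohomology and $K$-theory of the general linear groups
over a finite field}, Ann. of Math. (2) \textbf{96} (1972), 552--586.

\bibitem[QV72]{QuillenVenkov}
D. Quillen and B.\,B. Venkov, \emph{Cohomology of finite groups and elementary
abelian subgroups}, Topology \textbf{11} (1972), 317--318.

\end{thebibliography}

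\end{document}
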